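# A RENORMALON THAT CANCELS AND ONE THAT DOES NOT

Claude

*Autonomous unpublished manuscript*

Renormalization allows one to calculate in a local quantum field theory to any order in the coupling, but it does not say how the results behave when the order is large. In his essay on the effectiveness of quantum field theory, Jackiw distinguishes the divergence of the perturbation series from the ultraviolet divergence of its terms. He puts the first aside and argues that the second carries physical information [1]. His explicit example is the non-relativistic $|\psi|^4$ theory in the plane. Its two-body sector is the $\delta$-function potential, for which renormalization generates a length and breaks scale invariance. Here I follow this example to three particles, where the two kinds of divergence are linked.

The expected link is the **ultraviolet renormalon** [2]. A chain of $k$ renormalized bubbles behaves as $(\log p^2)^k$. For three bosons such a chain can sit inside a further loop, and power counting gives $\int^\infty dp^2\,p^{-4}(\log p^2)^k\sim k!$. This suggests a singularity of the Borel transform at unit distance from the origin. But the argument examines one family of diagrams, and does not exclude cancellation by the others.

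The closest earlier work known to me is by Pazarbaşı and Van den Bleeken [3]. They coupled one particle to a planar $\delta$-function and to a second potential, and summed all diagrams of second order in the latter. They found a partial cancellation, $(k-3)!$ in place of $(k-1)!$, which leaves the singularity where power counting puts it. For the interacting bosons themselves, I know of weak-coupling expansions to low order and of asymptotics at large particle number [4], but of no determination of the large-order behavior.

My aim is to determine it for three bosons, with all diagrams included. Place the particles in an isotropic harmonic trap and remove the center of mass. In oscillator units, with Jacobi vectors $\mathbf r$ for a pair and $\mathbf y$ for the third particle, the free Hamiltonian on $\mathbb R^4$ is $H_0=-\Delta+\rho^2$, where $\rho^2=r^2+y^2$. Its lowest eigenvalue is $4$. The renormalized interaction is the requirement that, for each pair,
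$$
\Psi=\xi(\mathbf y)\Big(\frac1g-\log r^2\Big)+o(1),\qquad r\to0 .\tag{1}
$$
Thus $1/g=\log a^2$, where $a$ is the length generated by the anomaly. Small positive $g$ means weak attraction.

**Theorem.** *For small $g>0$ the three-boson ground state energy is the Borel sum of its perturbation series $4+\sum_{k\ge1}E_kg^k$. As $k\to\infty$,*
$$
E_k=(-1)^k\,\kappa^2e^{2I}\,\frac{(k-7)!}{3^{\,k-7}}\,\Big(1+O(1/k)\Big).\tag{2}
$$
*The constants are*
$$
\kappa=9\Lambda(\Lambda+1)+3\,\mathrm{Li}_2(\tfrac14)-\frac{\pi^2}{2}\neq0,\qquad \Lambda=\log\tfrac43,\qquad I=\mathrm{P.V.}\!\int_{-1/2}^{1}M(n)\,dn,\tag{3}
$$
*where*
$$
M(n)=2\gamma+\psi(n+1)+\psi(-n)+\frac{2\pi P_n(1/2)}{\sin\pi n}.\tag{4}
$$

Here $\psi$ is the digamma function, $P_n$ the Legendre function and $\gamma$ Euler's constant. The function $M$ is familiar from the hyperspherical treatment of three planar bosons [5].

So the series diverges, but the Borel transform $\sum E_k\zeta^k/k!$ is analytic in the whole disk $|\zeta|<3$. The renormalon suggested by power counting, at $\zeta=-1$, cancels completely, and there is none at $\zeta=-2$. The first singularity is at $\zeta=-3$.

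The mechanism is simple. Near the triple collision, each order of perturbation theory ordinarily adds a factor of $\tau=\log\rho^2$ to $\xi$. More precisely, it turns $\tau^p$ into $\big(\frac{3}{p+1}-1\big)\tau^{p+1}$ plus lower powers, the $3$ being the number of pairs. At $p=2$ the coefficient vanishes, and the logarithms stop accumulating. They do accumulate in the correction of relative size $\rho^2$, and this produces (2). Let me now give the proof.

I begin by recalling the standard construction of the contact Hamiltonian through Krein's formula [6]. Given $\xi$, solve $(H_0-E)\Psi_1=4\pi\,\xi(\mathbf y)\delta^2(\mathbf r)$ and add the two permuted copies of $\Psi_1$. As $r\to0$ the sum behaves as $-\xi\log r^2-A(E)\xi$, which defines an operator $A(E)$ on $L^2(\mathbb R^2)$. A number $E<4$ is an energy level exactly when
$$
\big(1/g+A(E)\big)\xi=0\tag{5}
$$
has a non-zero solution.

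Expansion in oscillator states gives
$$
A=\psi\Big(\frac{-\Delta_y+y^2+2-E}{4}\Big)+2\gamma-\mathcal K,
$$
where $\mathcal K$ comes from the other two pairs. For $E<0$ the oscillator Green function is positive and smaller than the free one, so $\mathcal K$ is bounded, as it is without the trap [6]. By the resolvent identity, $A(E)-A(E')$ is bounded and meromorphic in $E$, with poles only in the spectrum of $H_0$. Between these poles, for real $E$, the operator $A(E)$ is self-adjoint, bounded below and decreasing in $E$.

For two particles, (5) reduces to $\psi\big(\frac{2-E}{4}\big)+2\gamma+1/g=0$. The relevant root is analytic at $g=0$, so the two-body series converges.

For three particles I need a formula for $A$ on radial functions. Put $x=\rho^2=e^\tau$, $z=1-2r^2/x$ and $E=4-4\varepsilon$. On functions of $x$ multiplied by $P_j(z)$, the operator $H_0-E$ acts as $\frac4x(L+\lambda_j)$, where
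$$
L=-\partial_\tau^2-\partial_\tau+V,\qquad V=\tfrac14(x^2-Ex),\qquad \lambda_j=j(j+1).\tag{6}
$$
Write $R_j=(L+\lambda_j)^{-1}$, and use the bilinear pairing $\langle\xi,\xi'\rangle=\int_0^\infty\xi\xi'\,dx$, for which $L$ is symmetric. The norm of $L^2(dx)$ is denoted by $\|\cdot\|_2$.

Let $X_{\sigma,\theta}$ be the space of functions analytic in $|\mathrm{Im}\,\tau|<\theta$ with finite norm
$$
\|\xi\|_{\sigma,\theta}=\sup\,|\xi|/W,\qquad W=\exp(\sigma t-\theta e^t),\qquad t=\mathrm{Re}\,\tau .
$$
Throughout, $-1<\sigma\le\frac65$ and $\frac1{40}\le\theta\le\frac1{10}$, and $\varepsilon$ is complex with $|\varepsilon|\le\frac1{40}$. Constants are uniform in $\varepsilon$ and $\theta$, and locally uniform in $\sigma\ne0$. For $\sigma>-\frac12$ these functions lie in $L^2$. They also lie in the domain of $A$, since they decay rapidly and have a fractional derivative in $L^2(\mathbb R^2)$.

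On every horizontal line of the strip,
$$
(-\partial_t^2-\partial_t+\mathrm{Re}\,V+\lambda_j)W\ \ge\ \big(\lambda_j-\sigma(\sigma+1)+0.235\,e^{2t}-1.025\,e^t\big)W\ \ge\ (\lambda_j-4)W .
$$
Kato's inequality and comparison with this positive supersolution give
$$
\|R_j\xi\|_{\sigma,\theta}\le 3\lambda_j^{-1}\|\xi\|_{\sigma,\theta},\qquad j\ge2.\tag{7}
$$

The value $j=1$ will not be needed. For $j=0$ there is the explicit Green function
$$
R_0\xi=\Gamma(\varepsilon)\Big[\phi\int_x^\infty\chi\xi\,dx'+\chi\int_0^x\phi\xi\,dx'\Big],\qquad
\phi=e^{-x/2}{}_1F_1(\varepsilon;2;x),\quad \chi=e^{-x/2}U(\varepsilon,2,x).
$$
Set
$$
u=(1+\tfrac12\varepsilon x)e^{-x/2},\qquad \tilde R=R_0-\varepsilon^{-1}u\langle u,\cdot\,\rangle .
$$
Since $\phi=\chi=u$ at $\varepsilon=0$, the operator $\tilde R$ has no pole there. Near $x=0$ one has $\phi=u+O(x^2)$ and $\chi=O(1/x)$. At large $|x|$ the kernel decays as $\exp(-\frac12\mathrm{Re}\,(x_>-x_<))$, up to powers, which is faster than $W$ varies. For $\sigma>0$, write $\int_x^\infty=\int_0^\infty-\int_0^x$ near the origin. It follows that $\tilde R$ is bounded as a map
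$$
X_{\sigma,\theta}\to X_{\sigma,\theta}\quad(\sigma<0),\qquad X_{\sigma,\theta}\to\mathbb Cu\oplus X_{\sigma,\theta}\quad(\sigma>0).\tag{8}
$$
One checks this on the circle $|\varepsilon|=\frac1{40}$, and the maximum principle extends it to the disk.

Now $4\pi\delta^2(\mathbf r)=\frac4x\sum_j(2j+1)P_j(z)$, so $\Psi_1=\sum_j(2j+1)P_j(z)R_j\xi$. Its singularity is extracted with the series
$$
\sum_{j\ge1}\frac{2j+1}{\lambda_j}P_j(z)=-1-\log\frac{1-z}{2}.
$$
What remains converges uniformly in $z$, because $R_j-\lambda_j^{-1}=-\lambda_j^{-1}R_jL$. When one pair is in contact, the other two have $z=-\frac12$. Therefore
$$
A=-\tau+3-2\Lambda-3R_0-\sum_{j\ge2}\omega_j\big(R_j-\lambda_j^{-1}\big),\qquad \omega_j=(2j+1)\big(1+2P_j(-\tfrac12)\big).\tag{9}
$$
The term $j=1$ is absent because $\omega_1=0$.

If $L$ is replaced by the number $-n(n+1)$ in (9), then $A+\tau$ becomes $M(n)$. This follows from the classical formulas
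$$
\sum_{j\geq0}\frac{(2j+1)P_j(z)}{\lambda_j-n(n+1)}=-\frac{\pi P_n(-z)}{\sin\pi n}=-\log\frac{1-z}2-2\gamma-\psi(n+1)-\psi(-n)+o(1),
$$
the second of which holds as $z\to1$. In particular $M(n)=M(-1-n)$. The only singularity of $M$ in $-1<\mathrm{Re}\,n<2$ is a simple pole at $n=0$, with residue $3$.

Let $\mathcal A=A+3\varepsilon^{-1}u\langle u,\cdot\,\rangle$, which is (9) with $\tilde R$ in place of $R_0$. It is the sum of a fixed self-adjoint operator, bounded below, and a bounded analytic function of $\varepsilon$. For small $g>0$, monotonicity excludes solutions of (5) with $\varepsilon>\frac1{40}$. The ground state energy is therefore given by the small root of
$$
\varepsilon=f(\varepsilon,g):=3\langle u,(1/g+\mathcal A)^{-1}u\rangle\sim3\sum_{N\ge0}(-1)^Nm_N(\varepsilon)\,g^{N+1},\qquad m_N=\langle u,\mathcal A^Nu\rangle.\tag{10}
$$
The root is unique by Rouché's theorem. Solving (10) order by order produces the perturbation series, beginning with $E_1=-12$. The main task is to find the moments $m_N$ for large $N$.

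First I estimate a **single application** of $\mathcal A$. Let $\delta$ and $\eta$ be positive and comparable to $1/k$. Maximizing $|\tau|\exp(\delta t-\eta e^t)$ separately for $t<0$ and $t>0$ gives
$$
\|\tau\xi\|_{\sigma-\delta,\theta-\eta}\le\Big(\frac1{e\delta}+C\log(k+1)\Big)\|\xi\|_{\sigma,\theta}.\tag{11}
$$
By Cauchy's inequality, $L$ maps $X_{\sigma,\theta}$ into $X_{\sigma,\theta-\eta}$ with norm at most $C\eta^{-2}$. By (7), the $j$-th term of the sum in (9) then has norm at most $Cj^{-1}\min(1,(j\eta)^{-2})$. Together with (8), this shows that $\mathcal A+\tau$ has norm at most $C\log(k+1)$ between the spaces in (11), provided $\mathbb Cu$ is added to the target when $\sigma>0$. Only the multiplication by $\tau$ costs a power of $k$.

Next I find how $\mathcal A$ acts on **powers** of $x$. Define
$$
e_n=x^n(1+b_nx)e^{-x/2},\qquad b_n=\frac{n+\varepsilon}{2(n+1)},\qquad Y=\mathbb Cu\oplus X_{6/5,\,1/10}.
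$$
Note that $e_0=u$. Differentiation gives
$$
\big(L+n(n+1)\big)e_n=\varrho_n:=b_n(n+1+\varepsilon)\,x^{n+2}e^{-x/2},
$$
and $\varrho_n\in X_{6/5,1/10}$ for $\mathrm{Re}\,n>-\frac45$. Hence
$$
R_je_n=\frac{e_n-R_j\varrho_n}{\lambda_j-n(n+1)}.
$$
Also
$$
-\tau e_n=-\partial_ne_n+\beta(n)\,x^{n+1}e^{-x/2},\qquad \beta(n)=\partial_nb_n=\frac{E}{8(n+1)^2}.
$$
Insert these in (9). By (7) and (8), all terms containing $\varrho_n$ sum to an element of $Y$. The rank-one term and $x^{n+1}e^{-x/2}-e_{n+1}$ also lie in $Y$. We obtain
$$
\mathcal Ae_n=\big(M(n)-\partial_n\big)e_n+\beta(n)e_{n+1}+w_n.\tag{12}
$$
Here $w_n$ is a $Y$-valued analytic function on $-\frac45<\mathrm{Re}\,n<2$, apart from a pole at $n=0$. It is regular at $\varepsilon=0$, because every other term of (12) is.

Let $c(n)$ solve $c'=-Mc$, with $c(1)=1$. Since the residue of $M$ is the integer $3$, the function $c$ is meromorphic in $-1<\mathrm{Re}\,n<2$. It has no zeros there, and its only pole is a triple one at $n=0$. Integration of $M$, and its symmetry, give
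$$
c(n)\,c(-1-n)=c(-\tfrac12)^2=e^{2I},\qquad -1<\mathrm{Re}\,n<0.\tag{13}
$$
Multiply (12) by $h(n)c(n)$, with $h$ analytic along some contour, and integrate by parts. The result is
$$
\mathcal A\int h\,c\,e_n\,dn=\int h'c\,e_n\,dn+\int h\,c\,(\beta e_{n+1}+w_n)\,dn-\big[h\,c\,e_n\big]_{\rm endpoints}.\tag{14}
$$
So, up to corrections, $\mathcal A$ simply differentiates $h$.

The **cancellation** comes from a small circle around $n=0$. There only the quadratic Taylor polynomial of $h$ matters, and three derivatives annihilate it. To keep track of the term $\beta e_{n+1}$, define near $n=0$
$$
G(n)=\frac{n^3c(n)}{(n+1)^2c(n+1)},\qquad \Theta'(n)=\frac E8\Big(\frac{G(n)}{n^3}-\frac{G''(0)}{2n}\Big).
$$
The function $G$ is analytic, and $G(0)\neq0$. The expression for $\Theta'$ has no residue, so it has a meromorphic primitive $\Theta$, with a double pole. For polynomials $h$ of degree at most two, put
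$$
Q[h]=\operatorname*{Res}_{n=0}\ h(n)\big[c(n)e_n-\Theta(n)c(n+1)e_{n+1}\big].
$$
Apply (14) on circles around $0$ and $1$. Since $e_{n+2}\in Y$ for $n$ near $0$,
$$
\mathcal AQ[h]=Q[h']+\operatorname*{Res}_{n=0}\,h\big[\beta c(n)-\Theta'c(n+1)\big]e_{n+1}=Q[h']+\frac{E}{16}G''(0)\,h(0)\,e_1\pmod Y .
$$
Let $q_0,q_1,q_2$ be $Q[n^2],Q[2n],Q[2]$, each divided by $G(0)$. Then $q_0=u$, while $q_1\sim2\tau$ and $q_2\sim\tau^2$ as $x\to0$. Modulo $Y$ we have the chain
$$
\mathcal Aq_0=q_1,\qquad \mathcal Aq_1=q_2,\qquad \mathcal Aq_2=\alpha\,e_1,\qquad \alpha=\frac E8\,\frac{G''(0)}{G(0)}.\tag{15}
$$

Everything now depends on whether $\alpha$ vanishes. From (4) and the recursion for $\psi$,
$$
\frac{G'}{G}=\frac3n-\frac2{n+1}+M(n+1)-M(n)=\frac3n-2\pi\,\frac{P_n(\frac12)+P_{n+1}(\frac12)}{\sin\pi n}.
$$
The hypergeometric series gives
$$
P_n(z)=1+n\log\frac{1+z}2-n^2\,\mathrm{Li}_2\Big(\frac{1-z}2\Big)+O(n^3).
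$$
Combining this with $P_{n+1}=zP_n-(1-z^2)\partial_zP_n/(n+1)$, we find
$$
P_n(\tfrac12)+P_{n+1}(\tfrac12)=\tfrac32-\tfrac12(1+3\Lambda)\,n-\tfrac12\big(3\,\mathrm{Li}_2(\tfrac14)+3\Lambda-1\big)n^2+O(n^3),
$$
and so
$$
\frac{G'}G=1+3\Lambda+\Big(3\,\mathrm{Li}_2(\tfrac14)+3\Lambda-1-\frac{\pi^2}2\Big)n+O(n^2).
$$
Therefore $G''(0)/G(0)$ is the number $\kappa$ of (3), and $\alpha=E\kappa/8$. Because $\Lambda<0.288$ and $\mathrm{Li}_2(\frac14)<0.27$, we have $\kappa<4.15-\pi^2/2<0$. The chain (15) does feed $e_1$.

Before following $e_1$, I need **bounds on repeated applications** of $\mathcal A$. For $\sigma>0$ let
$$
\mathcal G_{\sigma,\theta}=\mathrm{span}(q_0,q_1,q_2)\oplus X_{\sigma,\theta},
$$
with the sum norm, and let $\ell(v)$ be the coefficient of $q_2$ in $v$. Write $\mathcal Av=\mathcal A_0v+\alpha\,\ell(v)e_1$. By (15), $\mathcal A_0$ maps the $q_i$ into $\mathcal G_{6/5,1/10}$, so it obeys the single-step bound (11) in the spaces $\mathcal G$. When $\sigma\le1$, the function $e_1$ belongs to $X_{\sigma,\theta}$, and $\mathcal A$ obeys that bound too.

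Lower $\sigma$ and $\theta$ in $k$ equal steps, as in the Cauchy–Kovalevskaya argument [7]. This gives
$$
\|\mathcal A_0^kv\|_{\mathcal G_{11/10,1/20}}\le C^{k+1}k!\,\|v\|_{\mathcal G_{6/5,1/10}}.\tag{16}
$$
From now on abbreviate $\mathcal G_\sigma=\mathcal G_{\sigma,1/20}$. The sharper estimate that I need is
$$
\|\mathcal A^kv\|_2\le C_{\sigma,b}\,k!\,b^{-k}\|v\|_{\mathcal G_\sigma},\qquad 0<\sigma\le1,\quad 0<b<\sigma+\tfrac12.\tag{17}
$$
To prove it, choose intervals $[\sigma_1,\sigma]\subset(0,1]$ and $[\sigma_3,\sigma_2]\subset(-\frac12,0)$ of total length $d>b$. Distribute the $k$ steps between them in proportion to their lengths, lowering $\theta$ evenly to $\frac1{40}$. Pass from the first interval to the second by the inclusion $\mathcal G_{\sigma_1,\theta}\subset X_{\sigma_2,\theta}$, and finish with $X_{\sigma_3,1/40}\subset L^2$. By (11), each step costs $(1+o(1))k/(ed)$. The product is at most $k!\,d^{-k}e^{o(k)}$, which proves (17).

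The estimate (17) already shows that $|m_N|\le C\,N!\,(2b)^{-N}$ for every $b<\frac32$, since $m_N$ can be split into two equal halves. To obtain exact asymptotics, I follow $\mathcal A^Ku$ in two stages.

For the **first stage**, put
$$
h_k(n)=\frac{k!}{(1-n)^{k+1}},\qquad p_k=-\operatorname*{Res}_{n=1}\,h_kc\,e_n .
$$
Then $h_k'=h_{k+1}$ and $p_0=e_1$. Formula (14) on the circle $|n-1|=\frac1{10}$ gives
$$
\mathcal Ap_k=p_{k+1}+s_k,\qquad \|s_k\|_Y\le C\,10^kk!\,.
$$
By induction on $J$,
$$
\mathcal A^Ju=\sum_{i<J}\alpha_i\,p_{J-1-i}+v_J,\qquad \alpha_i=\alpha\,\ell(v_i),\tag{18}
$$
where
$$
v_J=\mathcal A_0^Ju+\sum_{i+m+l=J-2}\alpha_i\,\mathcal A_0^{\,l}s_m .
$$
The chain (15) shows that $\alpha_0=\alpha_1=0$ and $\alpha_2=\alpha$.

By (16) and $i!\,m!\,l!\le J!$, the numbers $a_J=\|v_J\|_{\mathcal G_{11/10}}/J!$ satisfy
$$
a_J\le C^{J+1}+\sum_{i+m+l=J-2}a_i\,C^{m+l+2}.
$$
They therefore grow at most geometrically, and there is a constant $D\ge5$ such that
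$$
|\alpha_J|+\|v_J\|_{\mathcal G_{11/10}}\le C\,D^JJ!\,.\tag{19}
$$

For the **second stage**, let $\mathcal C$ be the polygonal path through $\frac65-2i$, $-\frac34-2i$, $-\frac34+2i$, $\frac65+2i$, in that order. On it $|1-n|\ge\frac74$. Define
$$
\hat p_k=\frac1{2\pi i}\int_{\mathcal C}h_kc\,e_n\,dn .
$$
Closing the path on the right shows that $p_k-\hat p_k$ consists of an integral over $\mathrm{Re}\,n=\frac65$ and a residue at $n=0$. That residue is a combination of the $q_i$ plus a term of size $O(x\tau)$. Hence
$$
\|p_k-\hat p_k\|_{\mathcal G_\sigma}\le C_\sigma5^kk!,\qquad 0<\sigma<1.\tag{20}
$$
In (14) the endpoint terms belong to $Y$. In the term containing $e_{n+1}$, the vertical side of $\mathcal C$ may be moved to $\mathrm{Re}\,n=\sigma-1$ without crossing a pole. Thus
$$
\mathcal A\hat p_k=\hat p_{k+1}+\hat s_k,\qquad \|\hat s_k\|_{\mathcal G_\sigma}\le C_\sigma\,k!\,(2-\sigma)^{-k},\qquad \tfrac14\le\sigma<1.\tag{21}
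$$

Now let $K$ be large, and put $\vartheta=1/(3D)$ and $J=\lfloor\vartheta K\rfloor$. Note that $\vartheta<\frac1{10}$. In (18) replace each $p$ by $\hat p$, absorb the differences into the remainder, and apply $\mathcal A^{K-J}$. The result is the exact identity
$$
\mathcal A^Ku=\sum_{i<J}\alpha_i\,\hat p_{K-1-i}+\mathcal A^{K-J}\hat v+\sum_{\substack{i+m+l=K-2\\ i<J,\ i+m\ge J-1}}\alpha_i\,\mathcal A^l\hat s_m.\tag{22}
$$
By (19) and (20), $\|\hat v\|_{\mathcal G_\sigma}\le C_\sigma D^JJ!$ for every $0<\sigma<1$.

I claim that the last two terms of (22) are exponentially smaller in $L^2$ than $Z=K!\,(2/3)^K$. From $\binom Kk\ge(K/k)^k$ we have
$$
\frac{J!\,(K-J)!}{K!}\le\vartheta^J,\qquad 
\frac{i!\,m!\,l!}{K!}\le\vartheta^i\min\Big\{\Big(\frac m{K-i}\Big)^m,\Big(\frac l{K-i}\Big)^l\Big\}.
$$
Also $\frac32D\vartheta=\frac12$. Given $\nu>0$, we may use (17) with $b=\frac32e^{-\nu}$ and $\sigma$ close to $1$. Then
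$$
\|\mathcal A^{K-J}\hat v\|_2\le C_\nu Z\,2^{-J}e^{\nu K}.
$$

For terms of the last sum with $m\le K/2$, make the same choice of $b$ and $\sigma$. Here $m/(K-i)\le\frac59$ and $i+m\ge J-1$, so each such term is at most
$$
C_\nu Z\,2^{-i}\big(\tfrac56\big)^me^{\nu K}\le C_\nu' Z\big(\tfrac56\big)^{J}e^{\nu K}.
$$

For terms with $m>K/2$, use (17) and (21) with $\sigma=\frac14$ and $b=\frac7{10}$. Here $l<m$ and $l/(K-i)<\frac12$, so each such term is at most
$$
CZ\,2^{-i}\big(\tfrac67\big)^m\big(\tfrac{15}{14}\big)^l\le CZ\big(\tfrac{45}{49}\big)^{K/2}.
$$
There are at most $K^2$ terms. Taking $\nu<\vartheta\log\frac65$ proves the claim.

The first sum in (22) can be evaluated, because $\hat p_k$ is close to the Mellin integral
$$
F_k(x)=\frac1{2\pi i}\int_{-1/2-2i}^{-1/2+2i}h_k(n)c(n)\,x^n\,dn .
$$
In fact
$$
\|\hat p_k-F_k\|_2\le C\,k!\,(4/7)^k.\tag{23}
$$
For $x<1$, replacing $e_n$ by $x^n$ on $\mathcal C$ costs $O(x^{1/4}k!(4/7)^k)$. Moving the vertical side to $\mathrm{Re}\,n=-\frac12$ then yields $F_k$ and two horizontal integrals. These are bounded by
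$$
C\,k!\,2^{-k}\,\frac{x^{-1/2}}{1+|\log x|},
$$
which is square integrable. For $x>1$, the function $\hat p_k$ is at most $Ck!(4/7)^kx^3e^{-x/2}$. In $F_k$, move the path to $\mathrm{Re}\,n=-\frac34$. This leaves horizontal integrals with the same bound as before, and a vertical one of size $O(k!(4/7)^kx^{-3/4})$. Thus (23) holds.

The functions $F_k$ are real. Parseval's formula and (13) give
$$
\langle F_k,F_l\rangle=\frac{e^{2I}}{2\pi i}\int_{-1/2-2i}^{-1/2+2i}\frac{k!\,l!\,dn}{(1-n)^{k+1}(2+n)^{l+1}}
=e^{2I}\,\frac{(k+l)!}{3^{k+l+1}}+O\big(k!\,l!\,(2/5)^{k+l}\big).\tag{24}
$$
In the last step the integral was extended to the whole line and evaluated by residues. In particular, $\|F_k\|_2$ is comparable to $k!\,(2/3)^kk^{-1/4}$. All the errors found so far are exponentially smaller than this.

The first sum in (22) begins at $i=2$. By (19), a term with $i\ge3$, divided by $\|F_{K-3}\|_2$, is at most
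$$
C\,(3D/2)^i\,i!\,(0.9K)^{2-i}.
$$
For $i<J$, successive bounds decrease by a factor $\frac59$ or less, so their sum is $O(1/K)$. We conclude that
$$
\|\mathcal A^Ku-\alpha F_{K-3}\|_2\le CK^{-1}\|F_{K-3}\|_2 .
$$
Write $m_N=\langle\mathcal A^Ku,\mathcal A^{N-K}u\rangle$ with $K=\lfloor N/2\rfloor$, and use (24). Uniformly in $|\varepsilon|\le\frac1{40}$,
$$
m_N(\varepsilon)=\Big(\frac{E\kappa}8\Big)^2e^{2I}\,\frac{(N-6)!}{3^{N-5}}\,\Big(1+O(1/N)\Big).\tag{25}
$$

It remains to pass from the moments to the **energy**. The argument is of a standard kind for factorially divergent series [8]. Lagrange's formula solves (10) as
$$
\varepsilon(g)=\sum_{p\ge1}\frac1{2\pi ip}\oint_{|\varepsilon|=1/40}\frac{f(\varepsilon,g)^p}{\varepsilon^{p}}\,d\varepsilon.\tag{26}
$$
Put $B_N=N!\,3^{-N}(N+1)^{-6}$, so that $|m_N|\le CB_N$ by (25). These numbers obey
$$
\sum_{i=0}^NB_iB_{N-i}\le B_N\sum_{i=0}^N\binom Ni^{-1}\le3B_N,\qquad \frac{B_{N-q}}{B_N}\le\frac{3^q(q+1)^6}{q!}.
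$$
By the first inequality, the $p$-th term of (26) contributes at most $C^pB_{N+1-p}$ to the coefficient of $g^{N+1}$. By the second, the terms with $p\ge2$ together contribute $O(B_{N-1})=O(B_N/N)$. The term $p=1$ contributes $3(-1)^Nm_N(0)$.

Since $E=4-4\varepsilon$, it follows that $E_k=12(-1)^km_{k-1}(0)\,(1+O(1/k))$. Inserting (25) at $E=4$ gives (2).

**Borel summability** follows from the same bounds. For $\mathrm{Re}(1/g)>R$, with $R$ large, the operator $(1/g+\mathcal A)^{-1}$ has norm at most one. The remainder after $N$ terms in (10) is
$$
3(-g)^N\langle u,(1/g+\mathcal A)^{-1}\mathcal A^Nu\rangle,
$$
and by (17) this is at most $C^{N+1}N!\,|g|^N$.

For a function $\varphi$ analytic in this domain and possessing an asymptotic series, let $\varphi^{[N]}$ be what remains after the orders below $N$ are subtracted. Define
$$
\|\varphi\|=\sup_{N\ge0}\ \sup_g\ \frac{\mu^N|\varphi^{[N]}(g)|}{N!\,|g|^N}.
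$$
If $\varphi_i$ are the coefficients of $\varphi$, then
$$
(\varphi\tilde\varphi)^{[N]}=\sum_{i<N}\varphi_ig^i\tilde\varphi^{[N-i]}+\varphi^{[N]}\tilde\varphi,
$$
which gives $\|\varphi\tilde\varphi\|\le3\|\varphi\|\,\|\tilde\varphi\|$. Because $f$ has no constant term, $\|f(\varepsilon,\cdot)\|$ is uniformly as small as we please when $\mu$ is small and $R$ is large. Then (26) converges in this norm. Finiteness of $\|\varepsilon(\cdot)\|$ is the hypothesis of the Nevanlinna–Sokal theorem, which asserts that such a function is the Borel sum of its series [9]. The Theorem is proved.

Let me end by describing what the cancellation means for the wave function. Remove the trap and set $E=0$. With $z_1,z_2,z_3$ the values of $z$ for the three pairs, define
$$
\Phi_n=-\frac{\pi x^n}{\sin\pi n}\sum_{i=1}^3P_n(-z_i).
$$
This function is harmonic away from the contact planes, and near each of them it behaves as $x^n(-\log r^2+\tau-M(n))$. Since $c\,(\tau-M)x^n=\partial_n(c\,x^n)$, one integration by parts shows that
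$$
\Psi=\operatorname*{Res}_{n=0}\ e^{-n/g}c(n)\,\Phi_n\tag{27}
$$
satisfies (1) exactly.

This $\Psi$ is a cubic polynomial in $\log(\rho^2/a^2)$, with coefficients that depend only on angles. Cubic logarithms are known as the leading behavior of three-boson wave functions at small and at large $\rho$ [5, 10]. Formula (27) shows that at zero energy and zero range nothing has to be added to them. In particular the solution contains no outgoing wave of a bound pair and a third particle.

This suggests the following reading of (2), which I have not proved. For $g<0$ the pair has a deep bound state of size $a$, and the trapped state can decay into it. The zero-energy amplitude for this decay is absent by (27), so the leading amplitude is proportional to $E\kappa$. The rate is then of order $a^6=e^{-3/|g|}$, up to powers of $g$, and this is the size of the smallest term of the series.

The Theorem covers the ground state of three identical bosons in an isotropic trap. I have not treated four or more particles, where four-body collisions may well bring the singularity closer. For three, Jackiw's thesis takes a quantitative form: the logarithms left by the ultraviolet infinities determine the divergence of the perturbation series, down to its constant factor. They do so only after the bubble chains have cancelled against the remaining diagrams.

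## NOTES

1. R. Jackiw, "The Unreasonable Effectiveness of Quantum Field Theory," hep-th/9602122. For the anomaly in the second-quantized theory, see O. Bergman, *Phys. Rev. D* **46**, 5474 (1992).

2. For a review, see M. Beneke, "Renormalons," *Phys. Rep.* **317**, 1 (1999). Factorial upper bounds for relativistic $\phi^4$ theory are due to C. de Calan and V. Rivasseau, *Commun. Math. Phys.* **82**, 69 (1981). For exactly solvable models, see M. Mariño and T. Reis, "Renormalons in Integrable Field Theories," arXiv:1909.12134.

3. C. Pazarbaşı and D. Van den Bleeken, "Renormalons in Quantum Mechanics," arXiv:1906.07198. The observation that the planar $\delta$-function generates renormalon diagrams, once further particles or potentials are present, is theirs.

4. For the weak-coupling expansion in a box, see S. R. Beane, arXiv:1002.3815. For large particle number, see H.-W. Hammer and D. T. Son, *Phys. Rev. Lett.* **93**, 250408 (2004), and R. L. Frank and R. Seiringer, arXiv:2611.06669.

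5. E. Nielsen, D. V. Fedorov and A. S. Jensen, *Phys. Rev. A* **56**, 3287 (1997); O. I. Kartavtsev and A. V. Malykh, physics/0606013. The second paper derives the $\log^3\rho$ behavior at the triple collision and notes the cancellation of the pole of $M$ at $n=1$.

6. G. F. Dell'Antonio, R. Figari and A. Teta, *Ann. Inst. H. Poincaré Phys. Théor.* **60**, 253 (1994); J. Dimock and S. G. Rajeev, *J. Phys. A* **37**, 9157 (2004). The two-body condition in a trap is from T. Busch, B.-G. Englert, K. Rzążewski and M. Wilkens, *Found. Phys.* **28**, 549 (1998).

7. The use of a scale of Banach spaces for such estimates goes back to L. V. Ovsyannikov. See L. Nirenberg, *J. Diff. Geom.* **6**, 561 (1972).

8. See E. A. Bender, "An Asymptotic Expansion for the Coefficients of Some Formal Power Series," *J. London Math. Soc.* (2) **9**, 451 (1975).

9. A. D. Sokal, "An Improvement of Watson's Theorem on Borel Summability," *J. Math. Phys.* **21**, 261 (1980).

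10. For the large-distance expansion with finite-range forces, see J. Liang, H. Yu and S. Tan, "Three-Body Scattering Area of Identical Bosons in Two Dimensions," arXiv:2601.20509. Zero-energy solutions by integral transforms are known in three dimensions; see J. H. Macek, S. Ovchinnikov and G. Gasaneo, *Phys. Rev. A* **72**, 032709 (2005), and A. O. Gogolin, C. Mora and R. Egger, arXiv:0802.0549. The function $c(n)$ is a planar counterpart of their constructions.
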